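# Sharp range of the Random Matrix description of the density of microscopic states in configuration space

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a classical system on a lattice, the density of microscopic states (DOMS) in configuration space is fixed by the spatial constraint alone. Yuge, Takeuchi and Kishimoto observed numerically, for 29 pair and triplet functions on equiatomic fcc, that low moments of the density of eigenvalues (DOE) of its covariance matrix approach those of a Gaussian random matrix. We prove this observation and determine how far it extends. Consider any crystal with $N$ sites at fixed composition $c$, and any family of figures with at most $k$ sites each. At $c=1/2$ and $k=o(\sqrt N)$, the DOMS of finitely many figures is asymptotically Gaussian. For a growing family, however large, sampled in proportion to its size, the whole DOE converges to the Marchenko–Pastur law. The order $\sqrt N$ cannot be improved. At $c\ne1/2$ the threshold drops to $k=\ln N/[(1-2c)\ln((1-c)/c)]$, and this constant is sharp on every lattice.

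## I. Introduction

The equilibrium value of a property $\mathcal O$ of a classical discrete system is its Boltzmann-weighted mean, $Z^{-1}\sum_d\mathcal O^{(d)}\exp(-E^{(d)}/k_{\rm B}T)$, over the microscopic states $d$. The number of states grows exponentially with the number $N$ of sites, so the sum is usually estimated by Metropolis or multicanonical sampling [1,2]. The generalized Ising model [3] offers another route. There $E$ and $\mathcal O$ are linear in the correlation functions of figures (clusters of sites). The sum then involves only the density of microscopic states (DOMS) in these coordinates, which depends on the lattice and the composition but not on the interactions. When the DOMS is a Gaussian with independent coordinates, properties of disordered states can be expressed through a few special states [4].

Yuge, Takeuchi and Kishimoto [5] tested this picture against a Gaussian random matrix. They sampled 29 pair and triplet functions on equiatomic fcc, and found that the second to fourth moments of the density of eigenvalues (DOE) of the covariance matrix approach the random-matrix values as $N$ grows. Later work repeated the comparison on other lattices [6] and derived moments of the DOMS for fixed figures [7]. These studies leave open what happens when the number or the size of the figures grows with $N$, as it must if the basis is to approach completeness.

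The closest rigorous results concern the Marchenko–Pastur law [8] for the vector of *all* products of $k$ out of $N$ variables [9–12]. For independent, identically distributed variables with finite fourth moment and nonconstant modulus, Yaskov showed that the law holds exactly when $k=o(\sqrt N)$. For fair signs he showed that $k=o(N)$ suffices [10]. Cheng and Mikulincer treated exchangeable variables whose law is invariant under sign changes [11], and Xie found the limit at the critical order [12]. Polynomial features of fixed degree, including cyclically invariant ones, have been studied for kernel methods [13,14]. The alloy problem differs from the product model in three ways. The family of figures is arbitrary, each coordinate is a sum over a space group, and the composition is fixed, which destroys both independence and invariance under sign changes.

In the present article we solve the alloy problem for arbitrary families and find the sharp limit on the size of the figures at every composition. The main new ingredient is a variance inequality for quadratic forms in symmetry-averaged spin products, whose dependence on $k$ is only $k^2/N$.

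## II. Method and Discussions

**DOMS and Random Matrix.** Let $q=(q_1,\dots,q_m)$ be the values of $m$ basis functions in a uniformly chosen microscopic state. The law of $q$ is the DOMS. Draw $l$ states independently, use their vectors $q$ as the rows of an $l\times m$ matrix $\mathbf Q$, and put
$$\boldsymbol\Gamma=\frac1l\,\mathbf Q^{\rm T}\mathbf Q .$$
The DOE gives weight $1/m$ to each eigenvalue of $\boldsymbol\Gamma$. If $\mathbf Q$ is replaced by a matrix of independent standard normal numbers, and $m\to\infty$ with $m/l\to\rho\in(0,\infty)$, the DOE tends to the Marchenko–Pastur law
$$\mu_\rho=(1-\rho^{-1})_+\,\delta_0+\frac{\sqrt{[(e_+-e)(e-e_-)]_+}}{2\pi\rho\,e}\,de,\qquad e_\pm=(1\pm\sqrt\rho)^2 .$$
We study two properties of the real system as $N\to\infty$.

- **(G)** For fixed $m$, the vector $q$ converges in law to the standard Gaussian on $\mathbb R^m$.
- **(MP)** For $m\to\infty$ and $m/l\to\rho\in(0,\infty)$, the DOE converges weakly to $\mu_\rho$, in probability.

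We use Yaskov's form of a criterion of Bai and Zhou ([15], Theorem 2.1 of the second reference). It states that (MP) holds if
$$\frac{q^{\rm T}Aq-\operatorname{tr}A}{m}\to0\quad\text{in probability}\tag{1}$$
for every sequence of deterministic matrices $A$ of bounded operator norm $\|A\|$. Since $q$ is real, real symmetric $A$ suffice. We write $\|A\|_{\rm F}$ for the Frobenius norm.

**Generalized Ising model.** A group $G$ permutes the $N$ sites. We assume only that, for a constant $h\ge1$, we have $|G|\le hN$ and every orbit of sites has at least $N/h$ elements. This covers the translation group and the full space group of periodic supercells of any crystal.

Let $\eta_y=1$ if site $y$ holds an A atom and $\eta_y=0$ otherwise. Exactly $cN$ sites hold A atoms, where $0<c<1$ is fixed and $cN$ is an integer. We use the basis adapted to the composition [3],
$$\sigma_y=\frac{\eta_y-c}{\sqrt{c(1-c)}},\qquad \sigma_S=\prod_{y\in S}\sigma_y .$$
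At $c=1/2$ these are the usual spins $\pm1$ and their products.

A *figure* is a set of at least two sites, and a *class* $\alpha$ is a $G$-orbit of figures. If $\alpha$ contains $n_\alpha$ figures of $r_\alpha$ sites each, its normalized correlation function is
$$q_\alpha=n_\alpha^{-1/2}\sum_{S\in\alpha}\sigma_S .$$
We take any $m$ distinct classes, which may depend on $N$, and put $k=\max_\alpha r_\alpha$. There is no restriction on the shape or diameter of the figures, or on the growth of $m$.

**Theorem 1.** *Let $c=1/2$.*

*(a) If $k=o(\sqrt N)$, then (G) and (MP) hold for every choice of classes.*

*(b) For every $\varepsilon>0$ and every Bravais lattice of dimension at least two, there are supercells, with $G$ the translation group, and classes with $k\le\varepsilon\sqrt N$ for which both (G) and (MP) fail.*

**Theorem 2.** *Let $c\neq1/2$ and $0<\varepsilon<1$, and put*
$$H=(1-2c)\ln\frac{1-c}{c},\qquad k_*=\frac{\ln N}{H}.$$

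*(a) If $k\le(1-\varepsilon)k_*$, then (G) and (MP) hold for every choice of classes.*

*(b) If every $r_\alpha\ge(1+\varepsilon)k_*$ and $k=O(\ln N)$, there is $\tau>0$ with the following property. Whenever $ml\le N^\tau$, the largest entry of $\mathbf Q$ in absolute value and the largest eigenvalue of $\boldsymbol\Gamma$ tend to zero in probability. Thus (G) and (MP) fail on every sequence of supercells.*

We first work with independent occupations of mean $c$, and write $x_\alpha$ for the correlation functions in that ensemble. The $\sigma_S$ are then orthonormal, and so are the $x_\alpha$. Afterwards we pass from $x$ to $q$. Constants $C$ never depend on $N$, $m$ or the choice of classes.

Put
$$n=hN,\qquad \theta=hk/N,\qquad \kappa=\theta^2n=h^3k^2/N .$$
All sites of one orbit lie in equally many members of $\alpha$. Counting incidences gives $N/(hk)\le n_\alpha\le n$, and also the following facts.

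- **(C1)** A site lies in at most $hr_\alpha n_\alpha/N\le\theta n_\alpha$ members of $\alpha$. Hence a figure with at most $k$ sites meets at most $h^2k^2$ members of $\alpha$.
- **(C2)** For $W\ne\emptyset$, at most $2\theta n$ pairs $(S,T)\in\alpha\times\beta$ have symmetric difference $S\triangle T=W$. Indeed, a fixed site of $W$ lies in $S$ or in $T$, and either set determines the other.

**Quadratic forms at equiatomic composition.**

**Lemma 1.** *For $c=1/2$ and every real symmetric $A$,*
$$\operatorname{Var}(x^{\rm T}Ax)\le2\|A\|_{\rm F}^2+42\,\kappa\,m^2\|A\|^2 .$$

The first term is the exact value for a Gaussian vector.

*Proof.* All figures below belong to the chosen classes. Write $S\sim T$ if $|S\cap T|\ge\frac13\min(|S|,|T|)$. By (C1),
$$\sum_{T\in\beta}|S\cap T|\le \frac{h|S|r_\beta n_\beta}{N}\le\theta n_\beta\min(|S|,r_\beta).$$
Therefore
$$\#\{T\in\beta:T\sim S\}\le3\theta n_\beta .\tag{2}$$

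For $S\in\alpha$ and $T\in\beta$, put $n_S=n_\alpha$ and $a_{ST}=A_{\alpha\beta}/\sqrt{n_\alpha n_\beta}$. Since $\sigma_S\sigma_T=\sigma_{S\triangle T}$,
$$x^{\rm T}Ax-\operatorname{tr}A=\sum_{S\ne T}a_{ST}\,\sigma_{S\triangle T}.$$
Let $\mathcal Q$ be the set of quadruples $(S,T,U,V)$ with $S\triangle T=U\triangle V$. Let $\mathcal Q^*$ be the part with $S\ne T$, or equivalently $U\ne V$. Let $I_1$ be the indicator of "$S\sim U$ and $T\sim V$", and $I_2$ that of "$S\sim V$ and $T\sim U$". The variance is the sum of $a_{ST}a_{UV}$ over $\mathcal Q^*$, which we split as
$$\sum_{\mathcal Q}a_{ST}a_{UV}(I_1+I_2)-\sum_{\mathcal Q\setminus\mathcal Q^*}a_{ST}a_{UV}(I_1+I_2)+\sum_{\mathcal Q^*}a_{ST}a_{UV}(1-I_1-I_2).\tag{3}$$

*First sum.* For each set $W$ define the matrix
$$B^W_{\alpha\gamma}=(n_\alpha n_\gamma)^{-1/2}\,\#\{(S,U)\in\alpha\times\gamma:\ S\sim U,\ S\triangle U=W\}.$$
Membership in $\mathcal Q$ means $S\triangle U=T\triangle V$. So the $I_1$ part equals
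$$\sum_W\operatorname{tr}\big[AB^WA(B^W)^{\rm T}\big].$$
The matrix $B^\emptyset$ is the identity and contributes $\|A\|_{\rm F}^2$. Every other term is at most $\|A\|^2\|B^W\|_{\rm F}^2$. By (2) and (C2),
$$\sum_{W\ne\emptyset}(B^W_{\alpha\gamma})^2\le3\theta\cdot2\theta n=6\kappa .$$
The $I_2$ part is equal to the $I_1$ part, by exchanging $U$ and $V$. The first sum is thus at most $2\|A\|_{\rm F}^2+12\kappa m^2\|A\|^2$.

*Second sum.* Here $S=T$ and $U=V$, and only $S\sim U$ contributes. By (2), the absolute value is at most $6\theta m^2\|A\|^2\le6\kappa m^2\|A\|^2$.

*Third sum.* Only the set $\mathcal E\subset\mathcal Q^*$ on which $I_1=I_2$ contributes, and there $|1-I_1-I_2|=1$. We claim that on $\mathcal E$
$$S\sim T,\quad\text{or one of }U,V\text{ is related to both }S\text{ and }T.\tag{4}$$
This is clear if $I_1=I_2=1$. Suppose that $I_1=I_2=0$ and $S\not\sim T$. Each of the four figures is covered by the other three, so it is related to at least one of them. Hence $S$ and $T$ are each related to $U$ or $V$. They must be related to the same one, since otherwise $I_1$ or $I_2$ would equal $1$. This proves (4).

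Put
$$\omega=\frac{n}{n_Sn_T\max(n_U,n_V)},\qquad \omega'=\frac{n}{n_Un_V\max(n_S,n_T)} .$$
Then $\omega\omega'\ge(n_Sn_Tn_Un_V)^{-1}$. For $(S,T,U,V)\in\alpha\times\beta\times\gamma\times\delta$ this gives
$$|a_{ST}a_{UV}|\le\tfrac12\big(A_{\alpha\beta}^2\,\omega+A_{\gamma\delta}^2\,\omega'\big).$$
The set $\mathcal E$ is invariant under $(S,T)\leftrightarrow(U,V)$. So the third sum is at most $\sum_{\alpha,\beta}A_{\alpha\beta}^2\Omega_{\alpha\beta}$, where $\Omega_{\alpha\beta}$ is the sum of $\omega$ over the quadruples in $\mathcal E$ with $S\in\alpha$ and $T\in\beta$. We bound $\Omega_{\alpha\beta}$ using (4) and the fact that three figures determine the fourth.

- If $S\sim T$, there are at most $3\theta n_\alpha n_\beta$ choices of $(S,T)$. A fixed site of $S\triangle T$ lies in $U$ or $V$. If that figure is in class $\gamma$, it has at most $\theta n_\gamma$ choices, and $\omega\le n/(n_\alpha n_\beta n_\gamma)$. Summing over $\gamma$ and the two alternatives gives at most $6\kappa m$.
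- If $U\in\gamma$ is related to both $S$ and $T$, there are at most $n_\alpha\cdot3\theta n_\gamma\cdot3\theta n_\beta$ choices of $(S,U,T)$. Summing over $\gamma$, and adding the same bound for $V$, gives at most $18\kappa m$.

The third sum is therefore at most $24\kappa m\|A\|_{\rm F}^2\le24\kappa m^2\|A\|^2$. Adding the three bounds proves the lemma. ∎

**Gaussian shape at equiatomic composition.** The next proof uses the characteristic-function form of Stein's method, with discrete integration by parts [16].

**Lemma 2.** *For $c=1/2$, fixed $m$ and fixed $t\in\mathbb R^m$,*
$$\mathbb E\,e^{it\cdot x}=e^{-|t|^2/2}+O(k/\sqrt N).$$

*Proof.* Put $f=\sum_\alpha t_\alpha x_\alpha$ and $g=\sum_\alpha t_\alpha x_\alpha/r_\alpha$. For a function $F$ of the spins, let $\partial_yF$ be half the difference between $F$ and its value after flipping $\sigma_y$. Then $\partial_y\sigma_S=\sigma_S\mathbf 1\{y\in S\}$, so
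$$\mathbb E[fF]=\sum_y\mathbb E[\partial_yg\,\partial_yF].$$
Taylor's formula gives $|\partial_ye^{isf}-is\,e^{isf}\partial_yf|\le s^2(\partial_yf)^2$. Hence $\chi(s)=\mathbb Ee^{isf}$ satisfies
$$\big|\chi'(s)+s\,\mathbb E[Xe^{isf}]\big|\le s^2\sum_y\mathbb E\big[|\partial_yg|(\partial_yf)^2\big],\qquad X=\sum_y\partial_yg\,\partial_yf .$$
By (C1), $|\partial_yg|\le\|t\|_1h\sqrt n/N$. Also $\sum_y\mathbb E(\partial_yf)^2\le k|t|^2$. The right-hand side is therefore $O(\sqrt\kappa)$ for $0\le s\le1$.

Next, $X=\sum_{\alpha,\beta}t_\alpha t_\beta X_{\alpha\beta}$, where
$$X_{\alpha\beta}=\frac1{r_\alpha\sqrt{n_\alpha n_\beta}}\sum_{S\in\alpha,\,T\in\beta}|S\cap T|\,\sigma_{S\triangle T}.$$
Its mean is $\delta_{\alpha\beta}$. The coefficients $|S\cap T|$ add up to at most $r_\alpha\theta n_\alpha n_\beta$. By (C2), those belonging to any one $W=S\triangle T\ne\emptyset$ add up to at most $2r_\alpha\theta n$. Thus $\operatorname{Var}X_{\alpha\beta}\le2\kappa$.

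We conclude that $\chi'(s)=-s|t|^2\chi(s)+O(\sqrt\kappa)$ on $[0,1]$. Integrating from $\chi(0)=1$ proves the lemma. ∎

**Fixing the composition.**

**Lemma 3.** *The vectors $q$ and $x$ can be constructed on one probability space so that, for every $\alpha$ and large $N$,*
$$\mathbb E(q_\alpha-x_\alpha)^2\le\begin{cases}Ck/\sqrt N&\text{if }c=1/2\text{ and }k\le\sqrt N,\\[2pt] (\ln N)^C/\sqrt N&\text{if }c\ne1/2\text{ and }k=O(\ln N).\end{cases}$$

*Proof.* We construct two states and let $\Delta_S$ be the difference of the values of $\sigma_S$ in them. We must bound $n_\alpha^{-1}\sum_{S,T\in\alpha}\mathbb E[\Delta_S\Delta_T]$.

*Case $c=1/2$.* Order the sites uniformly at random, and group positions $2i-1$ and $2i$ into pairs. Give the two partners of each pair opposite spins, with an independent fair orientation for each pair. The result is a uniform equiatomic state.

Independently, draw $M$ with the law of a sum of $N$ fair signs. Let $J$ be the set of the first $|M|$ sites, and reset all spins in $J$ to the sign of $M$. Given $M$, the new state is uniform among states with total spin $M$. Its spins are therefore independent and fair.

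We have $\Delta_S=0$ unless $S$ meets $J$, so $\mathbb E\Delta_S^2\le4k\,\mathbb E|M|/N\le4k/\sqrt N$.

Now let $S\ne T$ and $W=S\triangle T$. Call a site of $W$ *caught* if it lies in $J$ or its partner lies in $W$. If some site of $W$ is not caught, reversing its pair changes the sign of $\Delta_S\Delta_T$. Hence
$$|\mathbb E[\Delta_S\Delta_T]|\le4\,\mathbb P(\text{all sites of }W\text{ are caught}).$$
Fix $M$ and put $w=2(|M|+2k)/N$. Reveal the positions and partners of at most two sites. A further site of $W$, not among those partners, is then caught with conditional probability at most
$$\frac{|M|}{N-4}+\frac{2k}{N-5}\le w .$$
Two given sites are partners with probability $1/(N-1)$. So two given sites of $W$ are both caught with probability at most $w^2+1/(N-1)$, and three are all caught with probability at most $w^3+3w/(N-1)$.

The size of $W$ is even. Averaging over $M$ gives $|\mathbb E[\Delta_S\Delta_T]|\le C/N$ if $|W|=2$, and $|\mathbb E[\Delta_S\Delta_T]|\le CN^{-3/2}$ if $|W|\ge4$. If $|W|=2$, then $T$ contains one of any two fixed sites of $S$, so there are at most $2h^2k$ such $T$. In all there are at most $hN$ figures $T$. Summing proves the first bound.

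*Case $c\ne1/2$.* Order the sites uniformly at random, and independently draw a binomial number $N_{\rm A}$ with parameters $N$ and $c$. Put A atoms on the first $cN$ sites in one state, and on the first $N_{\rm A}$ sites in the other. The second state has independent occupations.

Condition on $N_{\rm A}$, and put $D=|N_{\rm A}-cN|$ and $u=D/N$. Since $|\sigma_S|\le N^C$, Hoeffding's inequality allows us to discard $D>\sqrt N\ln N$. The value $D=0$ contributes nothing.

Each site has one of three types: A in both states, A in neither, or changed. Each type has at least $D$ sites. Let $\mathbb E_*$ refer to drawing the types independently with the same frequencies. Consider a pattern of types on $j\le2k$ given sites, with $j_i$ sites of type $i$, and let $N_i$ be the total number of sites of type $i$. The ratio of its true probability to its probability under independent drawing is
$$\frac{\prod_i\prod_{a<j_i}(1-a/N_i)_+}{\prod_{a<j}(1-a/N)} .$$
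This ratio is at most $2$, and it differs from $1$ by at most $Ck^2/D$.

Under $\mathbb E_*$, the spin of the first state has mean $0$ and variance $1$. The two spins at a site differ with probability $u$, and $ku\to0$. Replacing the factors of $\sigma_S$ one at a time gives
$$\mathbb E_*|\Delta_S|\le Cku,\qquad \mathbb E_*\Delta_S^2\le Ck^2u .$$
Moreover $|\mathbb E_*\Delta_S|\le(Cu)^{|S|}\le C^2u^2$, because $|S|\ge2$.

For the at most $h^2k^2$ figures $T$ that meet $S$, the Cauchy–Schwarz inequality gives $|\mathbb E[\Delta_S\Delta_T]|\le Ck^2u$. For disjoint $S$ and $T$,
$$|\mathbb E[\Delta_S\Delta_T]|\le Cu^4+C\frac{k^2}{D}(ku)^2=Cu^4+\frac{Ck^4u}{N}.$$
The sum over $T$ is at most $C(k^4u+Nu^4)$. As $u\le\ln N/\sqrt N$, the second bound follows. ∎

For any two random vectors $v$ and $v'$, and symmetric $A$,
$$\mathbb E\,|v^{\rm T}Av-v'^{\rm T}Av'|\le\|A\|\,\big(\mathbb E|v-v'|^2\;\mathbb E|v+v'|^2\big)^{1/2}.\tag{5}$$
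So both (G) and condition (1) pass between vectors whose coordinates have bounded second moments and are uniformly close in mean square.

*Proof of Theorem 1(a).* Lemmas 2 and 3 give (G). Lemmas 1 and 3, with (5), give
$$\mathbb E\,\frac{|q^{\rm T}Aq-\operatorname{tr}A|}{m}\le C\|A\|\left[m^{-1/2}+\Big(\frac{k^2}{N}\Big)^{1/4}\right]$$
for $k\le\sqrt N$. This proves (1), and hence (MP). ∎

**Breakdown at order $\sqrt N$.** The counterexample is built from the simplex code [17].

*Proof of Theorem 1(b).* Fix $\lambda>0$ and let $p=2^d-1\to\infty$. Choose supercells with translation group $\mathbb Z_p\times\Lambda'$, where $p'=|\Lambda'|$ is even and $p'/p\to\lambda$. Then $N=pp'$. We call $\mathbb Z_p\times\{j\}$ chain $j$.

Let $\zeta$ generate the multiplicative group of the field $\mathbb F_{2^d}$, and let $\operatorname{Tr}$ be the trace to $\mathbb F_2$. For $a\in\mathbb F_{2^d}$ put
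$$\mathcal C_a=\{s\in\mathbb Z_p:\operatorname{Tr}(a\zeta^s)=1\}.$$
These $2^d$ sets are distinct and form a group under $\triangle$. The nonempty ones have $2^{d-1}$ elements and are exactly the $p$ translates of $\mathcal C_1$.

For $t\in\Lambda'\setminus\{0\}$, take the class of the figure
$$(\mathcal C_1\times\{0\})\cup(\mathbb Z_p\times\{t\}).$$
This figure has exactly one partly filled chain. It follows that the $p'-1$ classes are distinct and have $N$ members each. Their order is $k=(3p+1)/2$, so $k/\sqrt N\to3/(2\sqrt\lambda)$. This is less than $\varepsilon$ for large $\lambda$.

Let $Y_j$ be the product of the spins in chain $j$, and put $Z_j=2^{-d}\sum_a\sigma_{\mathcal C_a\times\{j\}}$. As the average of a character over a group, $Z_j$ equals $0$ or $1$. We have
$$q_t=N^{-1/2}\sum_{j\in\Lambda'}(2^dZ_j-1)\,Y_{j+t}.\tag{6}$$

In the pairing construction of Lemma 3, $\sigma_W$ has conditional mean zero unless $W$ is a union of pairs. At equiatomic composition, therefore,
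$$|\mathbb E\sigma_W|\le(|W|/N)^{|W|/2}.\tag{7}$$
Fix $i$, and expand the product of $Z_j$ over $i$ distinct chains. Every nonconstant term has $p/2\le|W|\le ip$. By (7), the mean of the product is
$$2^{-di}\big[1+O\big(2^{di}(i/p')^{p/4}\big)\big]=2^{-di}(1+o(1)).$$
The factorial moments of $\sum_jZ_j$ thus tend to $\lambda^i$. So this sum is asymptotically Poisson, and all $Z_j$ vanish with probability tending to $e^{-\lambda}$.

On that event, (6) shows that every $q_t$ equals $-N^{-1/2}\sum_jY_j$. By (7), this quantity has mean square $O(p'/N)\to0$. Hence $\liminf\mathbb P(|q_t|\le\delta)\ge e^{-\lambda}$ for every $\delta>0$, which excludes (G).

Finally take $l=m=p'-1$. With probability tending to one, a fraction $e^{-\lambda}+o(1)$ of the rows of $\mathbf Q$ are multiples of $(1,\dots,1)$. The DOE then has mass at least $e^{-\lambda}-o(1)$ at zero. Since $\mu_1$ has no atom, (MP) fails. ∎

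**Other compositions.** For $c\ne1/2$ the modulus of $\sigma_S$ fluctuates, and its variance is carried by rare occupations of $S$. The threshold $k_*$ marks the order at which these occupations cease to appear anywhere in the cell. The same mechanism is known for sums of independent random products [18].

Put $\nu=|\ln((1-c)/c)|$, and weight the independent ensemble by $\sigma_S^2$. The sites of $S$ remain independent, and each holds A with probability $1-c$. Each $\ln\sigma_y^2$ then takes the values $\pm\nu$ and has mean $H$. For $|S|=O(\ln N)$, Hoeffding's inequality gives a constant $\tau_0>0$ such that
$$\mathbb E\Big[\sigma_S^2\,\mathbf 1\big\{\big|\ln\sigma_S^2-|S|H\big|\ge\tfrac\varepsilon2\ln N\big\}\Big]\le2\exp\Big(-\frac{\varepsilon^2\ln^2N}{8|S|\nu^2}\Big)\le2N^{-\tau_0}.\tag{8}$$
Below, $\lesssim$ denotes an inequality up to a constant times a fixed power of $\ln N$.

*Proof of Theorem 2(a).* Put $b=N^{1-\varepsilon/2}$. Let $\psi_S$ be $\sigma_S\mathbf 1\{\sigma_S^2\le b\}$ minus its mean, and put $z_\alpha=n_\alpha^{-1/2}\sum_{S\in\alpha}\psi_S$. Then $\psi_S^2\le4b$ and $\mathbb E\psi_S^2\le1$.

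The variables $\sigma_S-\psi_S$ are centered, and they are independent for disjoint figures. By (8) and (C1),
$$\mathbb E(x_\alpha-z_\alpha)^2\le\xi^2:=2h^2k^2N^{-\tau_0}.\tag{9}$$
The covariance matrix $\Sigma$ of $z$ therefore has entries $\delta_{\alpha\beta}+O(\xi)$. By (5), $\mathbb E[z^{\rm T}Az]=\operatorname{tr}A+O(\xi m)$ for $\|A\|\le1$. In view of (9) and Lemma 3, it suffices to prove (G) for $z$, and $\operatorname{Var}(z^{\rm T}Az)=o(m^2)$ for $\|A\|\le1$.

*Cumulants.* We use the dependency-graph argument of Janson [19]. Fix $j\ge3$. A joint cumulant of $\psi_{S_1},\dots,\psi_{S_j}$ vanishes unless the intersection graph of the figures is connected. For $j$ given classes, (C1) leaves $\lesssim N$ connected tuples. By Hölder's inequality, each has cumulant $O(b^{(j-2)/2})$. The normalizing factor is $\lesssim N^{-j/2}$. Thus
$$|\operatorname{cum}(z_{\alpha_1},\dots,z_{\alpha_j})|\lesssim(b/N)^{(j-2)/2}=N^{-\varepsilon(j-2)/4}.\tag{10}$$
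For fixed $m$, the method of moments now gives (G). We also obtain $\mathbb Ez_\alpha^4\le C$.

*Variance for $m\le N^{\varepsilon/4}$.* Expand the variance in cumulants and use $\sum_{\alpha,\beta}|A_{\alpha\beta}|\le m^{3/2}$. With (10), this gives
$$\operatorname{Var}(z^{\rm T}Az)\le2\|\Sigma\|_{\rm F}^2+m^3\max|\operatorname{cum}(z_\alpha,z_\beta,z_\gamma,z_\delta)|=o(m^2).$$

*Variance for $m>N^{\varepsilon/4}$.* Let $z^y$ be $z$ with the occupation of site $y$ independently resampled. Put $d^y=z-z^y$ and $\Phi=\sum_yd^y(d^y)^{\rm T}$. The change in the quadratic form is $z^{\rm T}Ad^y+(z^y)^{\rm T}Ad^y$, and these two terms have equal mean square. The Efron–Stein inequality [20] gives
$$\operatorname{Var}(z^{\rm T}Az)\le2\,\mathbb E\big[(Az)^{\rm T}\Phi\,Az\big]\le2\big(\mathbb E|z|^4\;\mathbb E\|\Phi\|_{\rm F}^2\big)^{1/2}.\tag{11}$$

Let $\hat z_\alpha(W)$ be the coefficients of $z_\alpha$ in the orthonormal basis $\sigma_W$. They vanish for $|W|>k$, so (9) yields
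$$\mathbb E\Phi_{\alpha\beta}=2\sum_W|W|\,\hat z_\alpha(W)\hat z_\beta(W)=2r_\alpha\delta_{\alpha\beta}+O(k\xi).$$
Furthermore,
$$\Phi_{\alpha\beta}=(n_\alpha n_\beta)^{-1/2}\sum_y\ \sum_{\substack{S\in\alpha,\ T\in\beta\\ y\in S\cap T}}(\psi_S-\psi_S^y)(\psi_T-\psi_T^y).$$
By (C1), this sum has $\lesssim N$ terms, and each is independent of all but $\lesssim1$ of the others. Each term has mean square at most $64b$. Hence $\operatorname{Var}\Phi_{\alpha\beta}\lesssim b/N$, and
$$\mathbb E\|\Phi\|_{\rm F}^2\lesssim m+m^2(\xi^2+N^{-\varepsilon/2}).$$
Since $\mathbb E|z|^4\le Cm^2$, inequality (11) gives
$$\operatorname{Var}(z^{\rm T}Az)\lesssim m^{3/2}+m^2(\xi+N^{-\varepsilon/4}).$$
For $m>N^{\varepsilon/4}$ this is smaller than $m^2$ by a power of $N$. Condition (1), and with it (MP), follows. ∎

*Proof of Theorem 2(b).* Now put $b=N^{1+\varepsilon/2}$ and $u_S=\sigma_S\mathbf 1\{\sigma_S^2\le b\}$. Markov's inequality gives $\mathbb P(\sigma_S^2>b)\le1/b$. So, except with probability $hN^{-\varepsilon/2}$,
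$$x_\alpha=n_\alpha^{-1/2}\sum_{S\in\alpha}u_S .$$
By (8), $\mathbb Eu_S^2\le2N^{-\tau_0}$. Since $\mathbb E\sigma_S=0$, the Cauchy–Schwarz inequality gives $|\mathbb Eu_S|\le b^{-1/2}$. By (C1), the right-hand side of the last display has mean square at most $2h^2k^2N^{-\tau_0}+hN^{-\varepsilon/2}$.

Lemma 3 and Chebyshev's inequality now give $\tau>0$ such that, for large $N$ and every $\alpha$,
$$\mathbb P(|q_\alpha|>N^{-2\tau})\le N^{-2\tau}.$$
If $ml\le N^\tau$, all entries of $\mathbf Q$ are at most $N^{-2\tau}$ in absolute value with probability at least $1-N^{-\tau}$. On that event $\operatorname{tr}\boldsymbol\Gamma\le N^{-3\tau}$. ∎

**Comparison with the numerical test.** In Ref. [5] each coordinate is rescaled to unit variance. Parts (a) of both theorems remain valid if the columns of $\mathbf Q$ are centered and rescaled to unit sample variance, with constant columns set to zero.

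For fixed $m$ and $l\ge2$, (G) says that $\mathbf Q$ converges in law to the Gaussian random matrix. Standardization is continuous almost everywhere, and the resulting eigenvalues lie in $[0,m]$. So *every* moment of the DOE converges, in law and in expectation, to that of the standardized random matrix. For independent uniform samples, this proves the observation of Ref. [5].

For growing $m$ and $l$, each $q_\alpha$ is uniformly close in mean square to a variable with bounded fourth moment, namely $x_\alpha$ (by Lemma 1) or $z_\alpha$. The sample variances therefore tend to $1$ in $L^1$, uniformly in $\alpha$. Standardization then consists of a rank-one change, a rescaling of all but $o(m)$ columns by factors $1+o(1)$, and a change of rank $o(m)$. None of these affects the limiting DOE [21].

The theorems also show a limit of the test. Take all classes of triplets, so that $m\ge\binom N3/(hN)\gg N$. Property (MP) holds for this family. Yet there are at most $2^N$ microscopic states, so $q$ visits at most $2^N$ of the $2^m$ orthants. These carry Gaussian probability at most $2^{N-m}\to0$. Agreement of the DOE with the random matrix therefore does not by itself establish joint independence of a large basis.

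To summarize, the Random Matrix description of the DOMS holds on every crystal at fixed composition, for arbitrarily many figures of arbitrary shape, up to a sharp limit on their number of sites. This limit is of order $\sqrt N$ at equiatomic composition and is $\ln N/H$ at any other composition. The second limit can be small: the formula gives $k_*\approx3$ for $c=0.05$ and $N=3200$, although the theorem is asymptotic. The first limit is sharp as a statement about all supercells, and particular supercells or families may allow larger figures. Extreme eigenvalues and correlations between successive Monte Carlo samples are not treated here.

## References

[1] N. Metropolis, A. W. Rosenbluth, M. N. Rosenbluth, A. H. Teller and E. Teller, J. Chem. Phys. **21**, 1087 (1953).

[2] B. A. Berg and T. Neuhaus, Phys. Rev. Lett. **68**, 9 (1992).

[3] J. M. Sanchez, F. Ducastelle and D. Gratias, Physica A **128**, 334 (1984); J. M. Sanchez, Phys. Rev. B **81**, 224202 (2010).

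[4] K. Yuge, J. Phys. Soc. Jpn. **84**, 084801 (2015); **85**, 024802 (2016).

[5] K. Yuge, K. Takeuchi and T. Kishimoto, arXiv:1511.08312.

[6] *Universality of density of states in configuration space*, arXiv:1702.00543.

[7] K. Yuge, T. Taikei and K. Takeuchi, arXiv:1706.08796; S. Ohta and K. Yuge, arXiv:1805.07971.

[8] V. A. Marchenko and L. A. Pastur, Math. USSR Sb. **1**, 457 (1967).

[9] J. Bryson, R. Vershynin and H. Zhao, arXiv:1912.12724.

[10] P. Yaskov, arXiv:2111.04296, and *A remark on the spectrum of sample covariance matrices from large random tensors* (2025). The results are collected in Theorem 1.1 of Ref. [11].

[11] F. Cheng and D. Mikulincer, arXiv:2607.21759.

[12] X. Xie, arXiv:2608.18293.

[13] T. Misiakiewicz, arXiv:2204.10425; L. Xiao, H. Hu, T. Misiakiewicz, Y. M. Lu and J. Pennington, arXiv:2205.14846.

[14] S. Mei, T. Misiakiewicz and A. Montanari, arXiv:2102.13219.

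[15] Z. Bai and W. Zhou, Statist. Sinica **18**, 425 (2008); P. Yaskov, *A short proof of the Marchenko–Pastur theorem*, arXiv:1506.04922.

[16] A. N. Tikhomirov, Theory Probab. Appl. **25**, 790 (1980); I. Nourdin, G. Peccati and G. Reinert, Electron. J. Probab. **15**, 1703 (2010).

[17] F. J. MacWilliams and N. J. A. Sloane, *The Theory of Error-Correcting Codes* (North-Holland, 1977).

[18] G. Ben Arous, L. V. Bogachev and S. A. Molchanov, Probab. Theory Relat. Fields **132**, 579 (2005); Z. Kabluchko, arXiv:0904.4127 and arXiv:1003.1657.

[19] S. Janson, Ann. Probab. **16**, 305 (1988).

[20] B. Efron and C. Stein, Ann. Statist. **9**, 586 (1981).

[21] Z. Bai and J. W. Silverstein, *Spectral Analysis of Large Dimensional Random Matrices*, 2nd ed. (Springer, 2010), Appendix A.
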